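# Complete classification of the stationary solutions of the nonlocal nonlinear Schrödinger equation and the breaking of their $\mathcal{PT}$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all stationary solutions of the nonlocal nonlinear Schrödinger (NNLS) equation, with no restriction on the integral constants. Each nonzero solution is an exponential or a translate of Hermite's solution of the Lamé equation. An explicit test on the Cauchy data decides whether it is smooth on the whole line. We then list all bounded solutions. Besides those that are $\mathcal{PT}$-symmetric up to a phase, there is exactly one further family. It consists of quotients of theta functions on a rhombic lattice, and it exists precisely when the equation is focusing and the complete elliptic integrals satisfy $2E<K$. Its self-induced potentials have non-real spectrum, and each member has infinitely many unstable co-periodic modes. Asymmetric bounded solutions also exist for every higher focusing power and every even defocusing power.

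**Keywords:** Nonlocal nonlinear Schrödinger equation; Lamé equation; Theta-function solutions; Parity-time symmetry breaking

## 1 Introduction

Integrable equations that couple a field to its mirror image have been widely studied since Ablowitz and Musslimani [1] introduced the NNLS equation

$$iU_t+U_{xx}+\sigma U^2\hat U=0,\qquad \hat U(x,t)=\overline{U(-x,t)},\qquad \sigma=\pm1. \tag{1}$$

The equation is focusing for $\sigma=1$ and defocusing for $\sigma=-1$. It has the form of a linear Schrödinger equation with the self-induced $\mathcal{PT}$-symmetric potential $V=\sigma U\hat U$.

Even and odd stationary solutions of Eq. (1) were found in Refs. [2,3]. Xu, Chen, Li and Meng [4] reduced the general stationary problem to an elliptic equation for $U\hat U$. They solved it when the associated cubic has real roots and $U\hat U$ has one sign, and then applied imaginary translations. All their bounded solutions are $\mathcal{PT}$- or anti-$\mathcal{PT}$-symmetric, and the corresponding potentials have real spectrum. Khare and Saxena [5] later found more solutions with these symmetries. Algebro-geometric formulas and their reality constraints appear in Refs. [6,7], and Ref. [7] notes that such solutions can grow exponentially in $x$. To our knowledge, it has not been determined which stationary solutions are smooth, which are bounded, or whether a bounded one must be symmetric.

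In this work we answer these questions completely. Proposition 2.1 gives every stationary solution, and Proposition 2.2 identifies the smooth ones. Theorem 3.2 lists the bounded ones. The list contains a family that no constant phase makes $\mathcal{PT}$-symmetric. For this family the real-spectrum conclusion of Ref. [4] fails as well.

We use the reduction of Ref. [4] and Hermite's classical solution of the Lamé equation [8]. The threshold $2E=K$ is known in other settings: Euler's figure-eight elastica, Green functions of rhombic tori [9], complex Lamé spectra [10], and isothermic tori [11].

Section 2 solves the stationary equation, and Section 3 classifies the bounded solutions. Section 4 treats their potentials and linear stability. Section 5 concludes and discusses higher powers.

## 2 Connection between Eq. (1) and the Lamé equation

For $U=u(x)e^{i\mu t}$ with $\mu\in\mathbb R$, Eq. (1) becomes

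$$u''-\mu u+\sigma u^2\hat u=0. \tag{2}$$

The local system $u''=\mu u-\sigma u^2v$, $v''=\mu v-\sigma v^2u$ is invariant under $(u,v)\mapsto(\hat v,\hat u)$. By uniqueness, its solution with $(u,u',v,v')(0)=(u_0,u_1,\bar u_0,-\bar u_1)$ has $v=\hat u$. Thus each $(u_0,u_1)\in\mathbb C^2$ determines exactly one solution of Eq. (2) near $x=0$, and this solution is real-analytic.

Let $W=u\hat u$, and let $\hat u'$ denote the derivative of $\hat u$. As in Ref. [4], there are two real first integrals:

$$\begin{aligned}C_0&=2u'\hat u'-2\mu W+\sigma W^2=\sigma|u_0|^4-2\mu|u_0|^2-2|u_1|^2,\\ C_2&=u\hat u'-u'\hat u=-2\,\mathrm{Re}(\bar u_0u_1).\end{aligned} \tag{3}$$

The constant $C_2$ is the Wronskian of two solutions of $\psi''+V\psi=\mu\psi$. Hence $C_2=0$ exactly when $u$ is $\mathcal{PT}$-symmetric up to a constant phase. We call $u$ *asymmetric* if $C_2\neq0$.

Put

$$\ell=\frac\mu3,\quad c=-\frac{\sigma C_2}2,\quad y=\ell-\frac{\sigma W}2,\quad g_2=\sigma C_0+12\ell^2,\quad g_3=4\ell^3-g_2\ell-c^2,$$

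and $f(s)=4s^3-g_2s-g_3$. The identities $W''=C_0+4\mu W-3\sigma W^2$ and $W'^2=C_2^2+4Wu'\hat u'$, together with (3), give

$$y''=6y^2-\frac{g_2}2,\qquad y'^2=f(y),\qquad c^2=f(\ell),\qquad \frac{u'}u=\frac{y'-c}{2(y-\ell)}. \tag{4}$$

Every nonconstant solution $y$ is a translate of the Weierstrass function $\wp(z;g_2,g_3)$, whose poles coincide with its periods. Let $L$ be the least positive period, when one exists, and let $\Delta=g_2^3-27g_3^2$. There are three cases.

- If $\Delta>0$, then $f$ has roots $e_1>e_2>e_3$. The lattice is rectangular, with generators $L$ and $iL'$.
- If $\Delta<0$, then $f$ has one real root $e_1$ and two roots $e_3=\bar e_2$. The lattice is rhombic, with generators $L$ and $(L+iL')/2$.
- If $\Delta=0$, then $\wp=T^2-\frac23\kappa^2$, where $T=\kappa\coth\kappa z$ and $\kappa^2\in\mathbb R$. Here $T=1/z$ for $\kappa=0$. A real period exists only for $\kappa^2<0$.

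For $\Delta\ne0$, Hermite's function is

$$\Phi(z)=\frac{\sigma_w(z+a)}{\sigma_w(z)\sigma_w(a)}e^{-\zeta(a)z},\qquad \wp(a)=\ell,\quad \wp'(a)=c, \tag{5}$$

where $\sigma_w$ and $\zeta$ are the Weierstrass sigma and zeta functions. For $\Delta=0$ we have $f(s)=4(s-\frac13\kappa^2)^2(s+\frac23\kappa^2)$. At the multiple root $\ell=\frac13\kappa^2$ we take $\Phi=\kappa/\sinh\kappa z$. Otherwise we take

$$\Phi(z)=(T+\nu)e^{-\nu z},\qquad \ell=\nu^2-\tfrac23\kappa^2,\quad c=2\nu(\kappa^2-\nu^2),\quad \nu\in\mathbb R. \tag{6}$$

In every case $\Phi$ has simple poles exactly at the poles of $\wp$, has residue $1$ at $0$, and satisfies

$$\frac{\Phi'}\Phi=\frac{\wp'-c}{2(\wp-\ell)},\qquad \Phi''=(2\wp+\ell)\Phi,\qquad \Phi(z)\Phi(-z)=\ell-\wp(z). \tag{7}$$

For (5) these identities are classical [8]. In the degenerate cases they follow from $T'=\kappa^2-T^2$. The first identity shows that $\overline{\Phi(\bar z)}=\Phi(z)$, and that a shift by any period multiplies $\Phi$ by a constant. In particular,

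$$\Phi(z+L)=\rho\,\Phi(z),\qquad \rho\in\mathbb R\setminus\{0\}.$$

We now impose the nonlocal symmetry. If $W\equiv0$, analyticity gives $u\equiv0$. If $W$ is a nonzero constant, then $W=|u_0|^2$, and $u'/u=-C_2/(2W)$ is a real constant.

Otherwise $y=\wp(x+z_0)$. The relation $y=\hat y$ reads $\wp(x+z_0)=\wp(x-\bar z_0)$, so $z_0+\bar z_0$ is a real period. We may therefore take $z_0=jL/2+i\delta$ with $j\in\{0,1\}$ and $\delta\in\mathbb R$, where $j=0$ if there is no real period. By (4) and (7), $u=A\Phi(x+z_0)$ for a constant $A$. Since $\bar z_0=-z_0+jL$,

$$\hat u=\bar A\rho^j\Phi(-x-z_0),\qquad u\hat u=|A|^2\rho^j\big(\ell-\wp(x+z_0)\big).$$

Comparison with $W=2\sigma(\ell-y)$ gives $|A|^2\rho^j=2\sigma$. Conversely, under this condition the second identity in (7) is Eq. (2). This proves the following result.

**Proposition 2.1.** *The nonzero solutions of Eq. (2) are exactly the following.*

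*(a) $u=Ae^{\nu x}$, with $A\ne0$, $\nu\in\mathbb R$ and $\mu=\nu^2+\sigma|A|^2$.*

*(b) The functions*

$$u=A\,\Phi\big(x+\tfrac12jL+i\delta\big),\qquad |A|^2\rho^j=2\sigma. \tag{8}$$

*Here $g_2,g_3,c,\delta$ are any real numbers such that $c^2=f(\mu/3)$ and $jL/2+i\delta$ is not a pole, and $j$ is as above. The solution (8) is smooth on $\mathbb R$ if and only if the line $\mathrm{Im}\,z=\delta$ contains no pole of $\wp$.*

*Remark 1.* No square root of $W$ is needed, so the sign condition on $W$ imposed in Ref. [4] can be dropped. For example, $u=\sqrt2(\tanh x+\nu)e^{-\nu x}$ is a smooth solution with $\sigma=1$ and $\mu=3\nu^2-2$. Its product $W=2(\nu^2-\tanh^2x)$ changes sign when $0<|\nu|<1$.

Smoothness can also be read directly from the Cauchy data.

**Proposition 2.2.** *The solution with $u(0)=u_0$ and $u'(0)=u_1$ fails to extend smoothly to $\mathbb R$ if and only if $\mathrm{Im}(\bar u_0u_1)=0$ and*

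$$8\big(|u_0|^4+\sigma|u_1|^2-\sigma\mu|u_0|^2\big)>\big[\max\{0,\,3\sigma|u_0|^2-2\mu\}\big]^2. \tag{9}$$

*In particular, every solution that is not real up to a constant phase is smooth on $\mathbb R$.*

**Proof.** The solution is singular exactly when $y$ has a real pole $x_0$. In that case $y=\wp(x-x_0)$ is real-valued, so $y'(0)=-i\sigma\,\mathrm{Im}(\bar u_0u_1)$ must vanish.

Suppose then that $y'(0)=0$, and put

$$y_0=y(0)=\tfrac16(2\mu-3\sigma|u_0|^2),\qquad y_2=y''(0)=|u_0|^4+\sigma|u_1|^2-\sigma\mu|u_0|^2.$$

The real function $s=y-y_0$ satisfies $s'^2=s(4s^2+12y_0s+2y_2)$. If $y_2=0$, then $s\equiv0$. If $y_2<0$, then $s$ stays between $0$ and the negative root of the quadratic factor. If $y_2>0$, then $s$ reaches infinity at a finite $x$ exactly when that factor has no positive root. Hence a pole occurs if and only if $2y_2>9\min\{y_0,0\}^2$, which is (9). ∎

## 3 Bounded elliptic-function and elementary stationary solutions

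We classify solutions up to a constant phase and the scaling $u\mapsto\beta u(\beta x)$, $\mu\mapsto\beta^2\mu$ with $\beta>0$. As usual, $K$, $K'$ and $E$ are the complete elliptic integrals with parameter $m\in(0,1)$.

### 3.1 Floquet multipliers

Let $\Delta\neq0$. The mean of $\wp$ along any pole-free horizontal line is $\langle\wp\rangle=-2\zeta(L/2)/L$. Quasi-periodicity of $\sigma_w$ gives

$$\rho=e^{-Lh(a)},\qquad h(a)=\zeta(a)+\langle\wp\rangle a,\qquad h'=\langle\wp\rangle-\wp. \tag{10}$$

A smooth solution (8) is bounded if and only if $|\rho|=1$.

For $\Delta<0$ we scale so that $|e_1-e_2|=1$. The standard reduction to Jacobi functions then gives $L=2K$, $L'=2K'$ and

$$\wp=e_1+\frac{\mathrm{cn}^2z}{\mathrm{sn}^2z\,\mathrm{dn}^2z}=e_1+\frac1{\mathrm{sn}^2z}-\frac{1-m}{\mathrm{dn}^2z},\qquad e_1=\tfrac23(1-2m). \tag{11}$$

We have $\mathrm{sn}^{-2}z=m\,\mathrm{sn}^2(z-iK')$, with mean $1-E/K$. We also have $(1-m)\,\mathrm{dn}^{-2}z=\mathrm{dn}^2(z+K)$, with mean $E/K$. Therefore

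$$\langle\wp\rangle-e_1=1-\frac{2E}K. \tag{12}$$

Since $E/K$ decreases from $1$ to $0$, this is positive exactly when $m>m_*$, where $m_*\approx0.826$ is the root of $2E=K$.

The condition $f(\ell)=c^2\geq0$ means that either $\ell\geq e_1$, or $\Delta>0$ and $e_3\le\ell\le e_2$. The next lemma covers both ranges. A closely related fact about theta functions is Lemma 7 of Ref. [11].

**Lemma 3.1.** *Let $\Delta\neq0$.*

*(i) We have $\rho>0$ if $\ell\geq e_1$, and $\rho<0$ if $e_3\le\ell\le e_2$. If $c=0$, then $|\rho|=1$.*

*(ii) The function $h$ has a zero in $(0,L/2)$ if and only if $\Delta<0$ and $m>m_*$. This zero $a_*$ is unique, and $\wp(a_*)>\langle\wp\rangle$.*

*(iii) If $c\neq0$, then $|\rho|=1$ if and only if $a_*$ exists and $a=\pm a_*$ modulo periods.*

**Proof.** Changing the sign of $c$ replaces $a$ by $-a$ and $\rho$ by $1/\rho$. So it suffices to consider two segments.

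If $e_3\le\ell\le e_2$, take $a=\alpha+iL'/2$ with $0\le\alpha\le L/2$. On this segment $\wp$ is real and strictly increasing. Legendre's relation gives $h=-i\pi/L$ at both ends. By (10), $\mathrm{Im}\,h\equiv-\pi/L$, and $\mathrm{Re}\,h$ is strictly concave. Hence $\rho<0$, and $\rho=-1$ only at the ends, where $c=0$.

If $\ell\geq e_1$, take $0<a\le L/2$. Here $h$ is real, so $\rho>0$. Since $\wp$ is strictly decreasing, $h$ is strictly convex. Moreover,

$$h(0^+)=+\infty,\qquad h(L/2)=0,\qquad h'(L/2)=\langle\wp\rangle-e_1.$$

Thus $h$ has an interior zero exactly when $\langle\wp\rangle>e_1$. The zero is then unique, and $h'<0$ there.

For $\Delta>0$, averaging along $\mathrm{Im}\,z=L'/2$ gives $\langle\wp\rangle<e_2<e_1$, so there is no interior zero. For $\Delta<0$, apply (12). ∎

### 3.2 Solutions with $C_2=0$

When $c=0$, Eq. (7) gives $\Phi^2=\wp-\ell$, where $\ell$ is a real root of $f$. After scaling, $\Phi$ is one of the functions in Table 1. Each of them is bounded on every pole-free horizontal line.

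**Table 1.** The functions $\Phi$ with $c=0$.

| $\Delta$ | $\Phi(z)$ | $\mu$ | $L$ | $\rho$ | excluded $\delta$ |
|---|---|---|---|---|---|
| $>0$ | $\mathrm{cn}\,z/\mathrm{sn}\,z$ | $2-m$ | $2K$ | $1$ | $2K'\mathbb Z$ |
| $>0$ | $\mathrm{dn}\,z/\mathrm{sn}\,z$ | $2m-1$ | $2K$ | $-1$ | $2K'\mathbb Z$ |
| $>0$ | $1/\mathrm{sn}\,z$ | $-1-m$ | $2K$ | $-1$ | $2K'\mathbb Z$ |
| $<0$ | $\mathrm{cn}\,z/(\mathrm{sn}\,z\,\mathrm{dn}\,z)$ | $2-4m$ | $2K$ | $1$ | $K'\mathbb Z$ |
| $0$ | $\cot z$ | $2$ | $\pi$ | $1$ | $0$ |
| $0$ | $1/\sin z$ | $-1$ | $\pi$ | $-1$ | $0$ |
| $0$ | $1/\sinh z$ | $1$ | none | none | $\pi\mathbb Z$ |
| $0$ | $\coth z$ | $-2$ | none | none | $\pi\mathbb Z$ |
| $0$ | $1/z$ | $0$ | none | none | $0$ |

After a shift of $\delta$, the first three rows and the two hyperbolic rows are the bounded solutions of Ref. [4]. The fourth row at $\delta=K'/2$ is, up to a phase, the solution $\mathrm{dn}+i\sqrt m\,\mathrm{sn}$ of Ref. [5]. The other rows are elementary limits of these.

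### 3.3 Solutions with $C_2\neq0$

Asymmetric solutions of type (a) have $\nu\neq0$, so they are unbounded.

If $\Delta=0$ and $c\neq0$, then $\nu\neq0$ and $\nu\neq\pm\kappa$ in (6). For $\kappa^2<0$ we get $\rho=e^{-\nu L}\neq1$. For $\kappa^2\ge0$, the factor $T+\nu$ has nonzero limits as $x\to\pm\infty$. In both cases $u$ is unbounded.

Only the case of Lemma 3.1(iii) remains. There $\rho=1$, so (8) forces $\sigma=1$. Since $K+iK'$ is a period, the choice $j=1$ reduces to $j=0$ by a shift of $\delta$. Let

$$\theta(z)=\sin\frac{\pi z}{2K}\prod_{n=1}^\infty\Big(1-2p^n\cos\frac{\pi z}K+p^{2n}\Big),\qquad p=-e^{-\pi K'/K}.$$

Up to a constant factor, this is the odd theta function of the rhombic lattice. Hence $\sigma_w(z)=e^{-\langle\wp\rangle z^2/2}\theta(z)/\theta'(0)$ and $h=\theta'/\theta$. Substituting into (5) completes the proof of our main result.

**Theorem 3.2.** *Up to scaling and a constant phase, the nonzero bounded solutions of Eq. (2) on $\mathbb R$ are exactly the following.*

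*(I) The constants $u=A$, with $\mu=\sigma|A|^2$.*

*(II) The functions $u=\sqrt2\,\Phi(x+jL/2+i\delta)$ with $\sigma=\rho^j$, where $\Phi$, $\mu$ and the admissible $\delta$ are given in Table 1. Here $j\in\{0,1\}$, and $j=0$ if there is no real period.*

*(III) For $\sigma=1$ and $m_*<m<1$, the $2K$-periodic functions*

$$u=\sqrt2\,\frac{\theta'(0)}{\theta(a_*)}\,\frac{\theta(x+i\delta\pm a_*)}{\theta(x+i\delta)},\qquad \mu=2-4m+\frac{3\,\mathrm{cn}^2a_*}{\mathrm{sn}^2a_*\,\mathrm{dn}^2a_*}. \tag{13}$$

*Here $a_*$ is the unique zero of $\theta'$ in $(0,K)$, and $\delta\in\mathbb R\setminus K'\mathbb Z$.*

*The solutions (I) and (II) are $\mathcal{PT}$-symmetric up to a phase. The solutions (III) are asymmetric, with $|C_2|=2|\wp'(a_*)|\neq0$.*

*Remark 2.* In the defocusing case, every bounded stationary solution is therefore symmetric. In the focusing case, the implication "bounded $\Rightarrow C_2=0$", proved in Ref. [4] for real $W$ of one sign, fails for complex $W$.

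*Remark 3.* One member of family (III) can be checked independently of the theory above. Dixon's elliptic functions [12] satisfy

$$\mathrm{sm}'=\mathrm{cm}^2,\qquad \mathrm{cm}'=-\mathrm{sm}^2,\qquad \mathrm{sm}^3+\mathrm{cm}^3=1,\qquad \mathrm{cm}\,z=\mathrm{sm}(\pi_3/3-z),$$

where $\pi_3=B(\frac13,\frac13)$ is their real period. Let $z=x+\pi_3/6+i\delta$ with $2\sqrt3\,\delta\notin\pi_3\mathbb Z$, so that the line avoids the poles. Then

$$u=\sqrt2\,\mathrm{sm}\,z,\qquad \hat u=\sqrt2\,\mathrm{cm}\,z,\qquad u''=-2\sqrt2\,\mathrm{sm}^2z\,\mathrm{cm}\,z=-u^2\hat u.$$

This is a bounded solution with $\sigma=1$, $\mu=0$ and $C_2=-2$. After scaling, it is (13) with $m=(2+\sqrt3)/4$.

## 4 Complex $\mathcal{PT}$-symmetric potentials and linear stability

Every smooth stationary solution, bounded or not, induces a bounded potential. For (8) it is $V=2\ell-2\wp(x+z_0)$. The spectral facts needed below are known for Lamé operators [10]. Combined with Proposition 2.1, they give the exact range of validity of the real-spectrum result of Ref. [4].

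**Proposition 4.1.** *Let $u$ solve Eq. (2) on $\mathbb R$. The operator $H=d^2/dx^2+\sigma u\hat u$ on $L^2(\mathbb R)$ has real spectrum if and only if $\Delta\geq0$. This always holds for $\sigma=-1$, and it fails for every solution (III).*

**Proof.** If $V$ is constant, then $\Delta=0$ and the spectrum is real. Otherwise $H\psi=\lambda\psi$ is the Lamé equation in (7), with $\ell$ replaced by $\lambda-2\ell$. For periodic $V$, the point $\lambda$ is in the spectrum exactly when a Floquet multiplier has modulus one. By (10), the multipliers do not depend on $z_0$.

If $\Delta>0$, we may take $z_0=iL'/2$, which makes $H$ self-adjoint. If $\Delta<0$, the non-real value $\lambda=2\ell+e_2$ has the solution $\sqrt{\wp-e_2}$, whose multiplier is $\pm1$.

If $\Delta=0$ and $\lambda\notin\mathbb R$, then $\nu^2=\lambda-2\ell+\frac23\kappa^2$ is non-real. The solutions $(T\pm\nu)e^{\mp\nu z}$ are then independent, and they give a Green function of size $O(e^{-|\mathrm{Re}\,\nu||x-x'|})$. So $\lambda$ is not in the spectrum.

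Finally, $\Delta<0$ implies $\rho>0$ by Lemma 3.1, and then (8) gives $\sigma=1$. ∎

The linear stability of the solutions of Ref. [4] was reduced there to that of the local equation. We treat the bounded solutions with $\Delta<0$, which that reduction does not cover. They all have $\sigma=1$ and period $L$.

Put $q=u/\sqrt2$ and $r=-\hat u/\sqrt2$. Then

$$qr=\wp-\ell,\qquad q'r-qr'=-c,\qquad q''=\mu q+2q^2r,\qquad r''=\mu r+2r^2q.$$

Linearizing Eq. (1) with $U=(u+v)e^{i\mu t}$ and $w=-\hat v$ gives

$$\begin{pmatrix}v\\w\end{pmatrix}_t=\mathcal L\begin{pmatrix}v\\w\end{pmatrix},\qquad \mathcal L=i\begin{pmatrix}D&-2q^2\\2r^2&-D\end{pmatrix},\qquad D=\frac{d^2}{dx^2}-\mu-4qr.$$

**Proposition 4.2.** *For every bounded solution with $\Delta<0$, the spectrum of $\mathcal L$ on $L^2(\mathbb R)^2$ contains a real interval $[-\Lambda,\Lambda]$ with $\Lambda>0$. For the solutions (III), $\mathcal L$ also has $L$-periodic eigenfunctions whose eigenvalues satisfy*

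$$\mathrm{Re}\,\lambda_n=-\frac{cN}4\Big(\frac L{\pi n}\Big)^3+O(n^{-4})\quad(n\to\pm\infty),\qquad N=\langle\wp\rangle-\ell. \tag{14}$$

*Here $cN\neq0$, so infinitely many of these modes are unstable.*

**Proof.** We use squared eigenfunctions of the Lax pair, as was done for the local equation in Ref. [13]. For $k\in\mathbb C$, let

$$X=\begin{pmatrix}k&q\\r&-k\end{pmatrix},\qquad M=\begin{pmatrix}M_0&2kq+q'\\2kr-r'&-M_0\end{pmatrix},\qquad M_0=2k^2-\frac\mu2-qr.$$

Direct calculation gives $M'=[X,M]$ and $M^2=R(k)I$, where

$$R(k)=\Big(2k^2-\frac\mu2\Big)^2-2ck+\frac{C_0}4.$$

If $\Omega^2=R(k)\neq0$, the solutions of $\psi'=X\psi$, $M\psi=\Omega\psi$ form a one-dimensional space. Hence $\psi(x+L)=\chi\psi(x)$ for some constant $\chi$. Differentiating twice gives

$$D\psi_1^2-2q^2\psi_2^2=2\psi_1(M\psi)_1,\qquad 2r^2\psi_1^2-D\psi_2^2=2\psi_2(M\psi)_2.$$

So $(\psi_1^2,\psi_2^2)^{\mathsf T}$ is a formal eigenfunction of $\mathcal L$ with eigenvalue $\lambda=2i\Omega$. When $|\chi|=1$, cutting it off shows that $\lambda$ is in the spectrum.

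*Real instability.* The quartic $4R(s/2)=s^4-6\ell s^2-4cs+g_2-3\ell^2$ has invariants $g_2$ and $g_3$, so its discriminant is $256\Delta<0$. It therefore has two simple real roots, and $R<0$ on a real interval.

For real $k$, the vector $(\hat\psi_2,\hat\psi_1)^{\mathsf T}$ solves the same differential equation as $\psi$. Its $M$-eigenvalue is $-\bar\Omega$ and its multiplier is $1/\bar\chi$. If $R(k)<0$, then $-\bar\Omega=\Omega$, so this vector is proportional to $\psi$ and $|\chi|=1$. Thus all the values $\pm2\sqrt{-R(k)}$ lie in the spectrum, which proves the first claim.

*High frequencies.* For large $|k|$ choose $\Omega\sim2k^2$. Then $\psi_2/\psi_1=(2kr-r')/(\Omega+M_0)=O(1/k)$. So $\psi=e^{Px}\phi$, where $\phi$ is $L$-periodic, $P=k+O(1/k)$, and both are holomorphic in $k$.

Write the rank-one projector $\frac12(I+M/\Omega)$ as $\phi\tilde\phi$. The periodic row vector $\tilde\phi$ satisfies $\tilde\phi\phi=1$ and $\tilde\phi'=-\tilde\phi(X-P)$. Differentiate $\phi'=(X-P)\phi$ in $k$, multiply by $\tilde\phi$, and average over a period. With $S=2k^2-\mu/2$, this gives

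$$\frac{dP}{dk}=\frac{\langle M_0\rangle}\Omega=\Big(1-\frac NS\Big)\Big(1+\frac{ck-C_0/8}{S^2}\Big)+O(k^{-6}).$$

Consequently, with real constants $b_1$ and $b_2$,

$$\begin{aligned}\Omega&=2k^2-\frac\mu2-\frac c{2k}+\frac{b_1}{k^2}-\frac{c\mu}{8k^3}+O(k^{-4}),\\ P&=k+\frac N{2k}-\frac c{8k^2}+\frac{b_2}{k^3}-\frac{c(\mu-N)}{32k^4}+O(k^{-5}).\end{aligned}$$

Eliminating $k$, we obtain, with $b_3$ real,

$$\Omega=2P^2-\frac\mu2-2N+\frac{b_3}{P^2}+\frac{cN}{8P^3}+O(P^{-4}).$$

The map $k\mapsto P$ is invertible near infinity, so we may set $P=i\pi n/L$ for all large $|n|$. The squared eigenfunction is then $L$-periodic, and $\lambda_n=2i\Omega$ satisfies (14). For family (III) we have $c\neq0$, and $N<0$ by Lemma 3.1(ii). ∎

## 5 Conclusions and discussions

We have found all stationary solutions of the NNLS equation and decided exactly which are smooth and which are bounded. The sign of $\Delta$ determines whether the induced potential has real spectrum. Bounded asymmetric solutions require in addition that $2E<K$. They then form the single family (13), all of whose members are linearly unstable.

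The existence of such solutions does not depend on the integrability of Eq. (1). Consider the stationary equation with a general power,

$$u''-\mu u+\sigma(u\hat u)^nu=0,\qquad n\in\{1,2,\dots\}, \tag{15}$$

for which $C_2$ is still conserved.

**Proposition 5.1.** *If $\sigma=1$, or if $n$ is even, then Eq. (15) has a smooth periodic solution with $C_2\neq0$ for some real $\mu$.*

**Proof.** Let $\sigma=1$ and $d=n+2$. Consider the flow $u'=v^{d-1}$, $v'=-u^{d-1}$ on the Fermat curve $u^d+v^d=1$. It is the horizontal flow of the differential $du/v^{d-1}$, which is holomorphic on the compactified curve. Hence it preserves a finite area, and only finitely many trajectories reach the points at infinity.

The involution $(u,v)\mapsto(\bar v,\bar u)$ reverses the flow, so its fixed curve $v=\bar u$ is transverse to the flow. By Poincaré recurrence, almost every trajectory starting on this curve returns to it at some $x_1>0$. Such a trajectory is symmetric about both $0$ and $x_1$. It therefore has $v=\hat u$ and period $2x_1$. Moreover $u''=-(n+1)(u\hat u)^nu$ and $C_2=-1$. Rescaling the amplitude gives Eq. (15) with $\mu=0$.

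Now let $\sigma=-1$ and let $n$ be even. Take $\mu=-1$, $u_0=1$ and $u_1=\sqrt{n/(n+1)}$, so that $C_2\neq0$. The first integral $u'\hat u'+W-W^{n+1}/(n+1)$ vanishes, and hence

$$\tfrac14W'^2=\frac n{n+1}-W^2+\frac{W^{n+2}}{n+1},\qquad W(0)=1.$$

The right side is even in $W$, is positive on $(-1,1)$, and has simple zeros at $\pm1$. Thus $W$ is periodic, with $W(x+\tau)=-W(x)$ for some $\tau>0$. The solution $u$ is global because it solves a linear equation with this coefficient.

The shift by $\tau$ exchanges $u'/u=(W'-C_2)/(2W)$ with $\hat u'/\hat u=(W'+C_2)/(2W)$. So $u(x+\tau)=\alpha\hat u(x)$ and $\hat u(x+\tau)=\beta u(x)$, with constants satisfying $\alpha\beta=-1$. It follows that $u(x+2\tau)=-u(x)$. ∎

For $\sigma=-1$ and $n=1$, Theorem 3.2 rules out bounded asymmetric solutions. We have not decided the case of $\sigma=-1$ with odd $n\geq3$.
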